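\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dbarstar}{\overline\partial^*}
\newcommand{\nbar}{\overline\nabla}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral stability of the $\dbar$-Neumann Laplacian]{Spectral Stability of the $\dbar$-Neumann Laplacian: Lipschitz Estimates and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth bounded pseudoconvex domain in $\C^n$ with property $(P_q)$, we prove that each variational eigenvalue of the $\dbar$-Neumann Laplacian on $(0,q)$-forms changes by at most a constant times the Hausdorff distance under arbitrary small pseudoconvex perturbations. Continuity needs only a continuous boundary, and upper semi-continuity needs neither property $(P_q)$ nor pseudoconvexity. Property $(P_q)$ cannot be replaced by discreteness of the spectrum: for all $1\le q\le n-1$ we construct a smooth bounded pseudoconvex domain with compact $\dbar$-Neumann operator at which lower semi-continuity fails. In particular, compactness does not imply property $(P)$ for smooth domains in $\C^2$.
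\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\dbar$-Neumann Laplacian $\Box_q$ on a bounded domain $\Omega\subset\C^n$ is elliptic, but its boundary conditions are not coercive, and its spectrum reflects the complex geometry of $\partial\Omega$ (see \cite{CS,Str}). If $\Omega$ is pseudoconvex, then $\Box_q$ has a bounded inverse $N_q$ \cite{Hor}, and the spectrum is discrete exactly when $N_q$ is compact. Catlin's property $(P_q)$ is sufficient for compactness \cite{Cat84,Str}. It is also necessary on convex domains \cite{FS98} and on smooth Hartogs domains in $\C^2$ \cite{CF}. Wang, Yuan, and Zhang \cite{WYZ} recently showed that it is not necessary for $q=1$ on smooth domains in $\C^3$.

Fu and Zhu \cite{FZ} studied how the variational eigenvalues $\lambda_k^q(\Omega)$ vary when the domain is perturbed in the Hausdorff distance $d_H$. Related work treats elliptic regularization \cite{FQZ}, the Kohn Laplacian \cite{FJZ}, and uniform compactness in families of domains \cite{Upa}. In this paper we strengthen the three main theorems of \cite{FZ}, and we show that lower semi-continuity is false in general. Throughout, $1\le q\le n-1$. A domain has \emph{continuous boundary} if it is locally the region below the graph of a continuous function. We begin with upper semi-continuity.

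\begin{thm}\label{main1}
Let $\Omega$ be a bounded domain in $\C^n$ with continuous boundary. For every $k\ge1$ and $\eps>0$ there is $\delta>0$ such that $\lambda^q_k(\Omega')\le\lambda^q_k(\Omega)+\eps$ for every domain $\Omega'$ with $d_H(\Omega,\Omega')<\delta$.
\end{thm}

In \cite[Theorem 1.1]{FZ}, both domains are pseudoconvex and $\partial\Omega$ is $C^1$. Some condition on $\partial\Omega$ is needed (Remark~\ref{slit}).

Lower semi-continuity is proved in \cite[Theorem 1.2]{FZ} for $q\ge2$, when $\partial\Omega$ is $C^1$ and satisfies $(P_{q-1})$ and the perturbed domains have discrete spectrum. The next result includes $q=1$, and in particular domains in $\C^2$. It uses the weaker property $(P_q)$ and assumes only pseudoconvexity of the perturbed domains.

\begin{thm}\label{main2}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$ whose boundary is continuous and satisfies property $(P_q)$. If $\Omega_j$ are pseudoconvex and $d_H(\Omega,\Omega_j)\to0$, then $\Box_{q,\Omega_j}\to\Box_{q,\Omega}$ in norm resolvent sense. In particular, $\lambda^q_k(\Omega_j)\to\lambda^q_k(\Omega)$ for every $k$.
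\end{thm}

A linear rate is obtained in \cite[Theorem 1.3]{FZ} when all the domains are smooth and of uniform finite type. For rough perturbations, only H\"older rates are obtained there \cite[Theorems 5.4 and 5.6]{FZ}. Finite type implies property $(P_q)$ \cite{Cat87}, and the latter turns out to suffice.

\begin{thm}\label{main3}
Let $\Omega$ be a smooth bounded pseudoconvex domain in $\C^n$ whose boundary satisfies property $(P_q)$. There are constants $\delta_0>0$ and $C_k>0$ such that
\[
|\lambda^q_k(\Omega')-\lambda^q_k(\Omega)|\le C_k\,d_H(\Omega,\Omega'),\qquad k\ge1,
\]
for every pseudoconvex domain $\Omega'$ with $d_H(\Omega,\Omega')<\delta_0$.
\end{thm}

Dilations of $\Omega$ show that the rate is optimal. One would like to remove property $(P_q)$ altogether, or at least to replace it by compactness of $N_q$. This is impossible in every dimension and degree, even for $C^\infty$ perturbations.

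\begin{thm}\label{main4}
For all $n\ge2$ and $1\le q\le n-1$, there exist a smooth bounded pseudoconvex domain $\Omega\subset\C^n$, smooth strongly pseudoconvex domains $\Omega_j$ whose defining functions converge in $C^\infty$ to a defining function of $\Omega$, and a constant $\Lambda$, such that:
\begin{enumerate}
\item $N_q$ is compact on $\Omega$, so that $\lambda^q_k(\Omega)\to\infty$ as $k\to\infty$;
\item $\limsup_{j\to\infty}\lambda^q_k(\Omega_j)\le\Lambda$ for every $k$.
\end{enumerate}
Hence $\lambda^q_k$ is not lower semi-continuous at $\Omega$ for any large $k$, and $\partial\Omega$ does not satisfy property $(P_q)$.
\end{thm}

For $n=2$ this gives a negative answer to the question, recorded in \cite{CF}, whether compactness implies property $(P)$ on smooth bounded pseudoconvex domains in $\C^2$. The example of \cite{WYZ} has an analytic disc in its boundary, which in $\C^2$ precludes compactness \cite{FS01}.

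The construction builds on that of Christ and Fu \cite{CF}, from whom we take the use of a dense family of tiny holes and of the Aharonov--Bohm effect. In their Hartogs domains, the holonomies around the holes are commuting rotations. If the boundary is smooth, the pigeonhole principle then gives arbitrarily high frequencies at which the effect is weak. We add a twist like that of the worm domain \cite{DF}, which makes the holonomies affine maps of the line. Their commutators are translations, and $2m$ holes produce $m^2$ different scales of translation. This is enough to reach every high frequency.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and lists the known results that we use. Theorems~\ref{main1}--\ref{main4} are proved in Sections~\ref{sec:upper}--\ref{sec:example}, respectively. Results of \cite{FZ} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

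Let $\Omega$ be a bounded domain, $\dbar$ the maximal Cauchy--Riemann operator on $L^2$-forms, and $\vartheta$ its formal adjoint. The Hilbert space adjoint $\dbarstar$ is the closure of $\vartheta$ on smooth compactly supported forms. The operator $\Box_q$ is associated with the form $Q_\Omega(f)=\|\dbar f\|^2+\|\dbarstar f\|^2$ on $(0,q)$-forms in $\Dom(\dbar)\cap\Dom(\dbarstar)$, and
\[
\lambda^q_k(\Omega)=\inf_{\substack{L\subset\Dom(Q_\Omega)\\ \dim L=k}}\ \max_{f\in L,\,\|f\|=1}Q_\Omega(f).
\]
By the spectral theorem, if unit vectors $f_i$ tend weakly to $0$, then
\begin{equation}\label{weyl}
\lambda^q_k(\Omega)\le\liminf_{i\to\infty}Q_\Omega(f_i)\quad\text{for every }k.
\end{equation}

Forms on $\Omega$ are extended by zero to $\C^n$. Let $R_\Omega$ be the operator on $L^2_{(0,q)}(\C^n)$ that equals $(I+\Box_q)^{-1}$ on $L^2_{(0,q)}(\Omega)$ and vanishes on its orthogonal complement. Strong and norm resolvent convergence refer to these operators. For a bounded operator $T\ge0$, put
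\[
\mu_k(T)=\sup_{\dim L=k}\ \min_{f\in L,\,\|f\|=1}\langle Tf,f\rangle .
\]
Then $\mu_k(R_\Omega)=(1+\lambda^q_k(\Omega))^{-1}$. The function $\mu_k$ is monotone, $1$-Lipschitz in the operator norm, and lower semi-continuous under strong convergence.

As in \cite{FZ}, $d_H(\Omega,\Omega')$ is the larger of the Hausdorff distance between the domains and that between their complements. Thus
\begin{equation}\label{collar}
\Omega\,\triangle\,\Omega'\subset\{z\mid\dist(z,\partial\Omega)\le d_H(\Omega,\Omega')\}.
\end{equation}
For $f=\sum'f_J\,d\bar z_J$, write $H_q(b)(f)=\sum'_{K}\sum_{j,l}b_{z_j\bar z_l}f_{jK}\overline{f_{lK}}$, and let $\nbar f$ denote the collection of derivatives $\partial f_J/\partial\bar z_l$. A compact set $X$ has \emph{property $(P_q)$} if for every $M$ there is a smooth function $0\le\varphi\le1$ on a neighborhood of $X$ with $H_q(\varphi)(f)\ge M|f|^2$ there for all $f$. We use the following standard facts; see \cite[Chapters 2--4]{Str} and \cite{CS}.

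\begin{enumerate}
\item[(F1)] If $\chi\in C_c^\infty(\Omega)$, then $\|\chi f\|^2_{W^1}\le C_\chi(Q_\Omega(f)+\|f\|^2)$, with $C_\chi$ independent of $\Omega$. If $\Omega$ is smooth and pseudoconvex, and $\chi\in C_c^\infty(\C^n)$ has support meeting $\partial\Omega$ only in strongly pseudoconvex points, then such an estimate holds with $W^{1/2}(\Omega)$ in place of $W^1$.
\item[(F2)] If $\Omega$ is pseudoconvex, $b\in C^2(\overline\Omega)$, and $b\le0$, then $\int_\Omega e^bH_q(b)(f)\le Q_\Omega(f)$.
\item[(F3)] If $\Omega$ has a smooth defining function $r$, then forms smooth on $\overline\Omega$ are dense in $\Dom(Q_\Omega)$ in the graph norm. Such forms satisfy the Morrey--Kohn identity
\[
Q_\Omega(f)=\|\nbar f\|^2+\int_{\partial\Omega}H_q(r)(f)\,\frac{dS}{|\nabla r|}.
\]
\item[(F4)] If $\Omega$ is smooth and pseudoconvex and $N_q$ is compact, then $N_q$ is compact on every Sobolev space $W^s_{(0,q)}(\Omega)$, $s\ge0$ (\cite{KN}, \cite[Theorem 4.6]{Str}).
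\end{enumerate}

\section{Upper semi-continuity}\label{sec:upper}

We compare the orthogonal projections onto the graphs of $\dbar$ on two domains. Comparison of projections is a familiar tool for the Dirichlet problem; see, e.g., \cite{Koz}. Let $\Gamma_p$ be the orthogonal projection of $L^2_{(0,p)}(\C^n)\oplus L^2_{(0,p+1)}(\C^n)$ onto the graph $\{(u,\dbar u)\}$ of $\dbar$ on $\Omega$. Its kernel is spanned by the pairs $(-\dbarstar v,v)$, $v\in\Dom(\dbarstar)$, and the pairs that vanish on $\Omega$.

For $g\in L^2_{(0,q)}(\Omega)$, the first entry of $\Gamma_q(g,0)$ is $(I+\dbarstar\dbar)^{-1}g$, and the second entry of $\Gamma_{q-1}(0,g)$ is $g-(I+\dbar\dbarstar)^{-1}g$. Considering separately $g\in\ker\dbar$ and $g\perp\ker\dbar$, we find
\begin{equation}\label{resolvent}
R_\Omega g=[\Gamma_q(g,0)]_1-[\Gamma_{q-1}(0,g)]_2 .
\end{equation}
Both sides are zero if $g$ vanishes on $\Omega$, so \eqref{resolvent} holds for all $g$.

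\begin{lem}\label{proj}
Let $\Gamma,\Gamma'$ be orthogonal projections on a Hilbert space. Write $x=y+y_*$ with $y=\Gamma x$. Suppose that $y+e$ lies in the range of $\Gamma'$ and $y_*+e_*$ in its kernel, and put $\eta^2=\|e\|^2+\|e_*\|^2$. Then
\[
\|(\Gamma'-\Gamma)x\|\le\eta,\qquad
|\langle(\Gamma'-\Gamma)x,x\rangle|\le|\langle e,y_*\rangle|+|\langle e_*,y\rangle|+2\eta^2 .
\]
\end{lem}

\begin{proof}
The vector $d=(\Gamma'-\Gamma)x$ equals $(I-\Gamma')e-\Gamma'e_*$, so $\|d\|\le\eta$. Moreover,
\[
\langle d,x\rangle=\langle e,(I-\Gamma')x\rangle-\langle e_*,\Gamma'x\rangle=\langle e,y_*-d\rangle-\langle e_*,y+d\rangle.\qedhere
\]
\end{proof}

The next theorem extends \cite[Theorem 6.1]{FZ}. It implies Theorem~\ref{main1}, because $\mu_k$ is lower semi-continuous under strong convergence.

\begin{thm}\label{strong}
If $\Omega$ is a bounded domain with continuous boundary and $d_H(\Omega,\Omega_j)\to0$, then $R_{\Omega_j}\to R_\Omega$ strongly.
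\end{thm}

\begin{proof}
Since $\partial\Omega$ has measure zero, $|\Omega\triangle\Omega_j|\to0$ by \eqref{collar}. Restrictions of forms in $C_c^\infty(\C^n)$ are dense in $\Dom(\dbar)$ in the graph norm: use a partition of unity, translate each boundary piece outward in the direction of the local graph, and mollify. By \eqref{resolvent}, it therefore suffices to show that $\Gamma_{p,\Omega_j}x\to\Gamma_{p,\Omega}x$ for the following three kinds of $x$, whose span is dense.
\begin{itemize}
\item $x=1_\Omega(u,\dbar u)$ with $u\in C_c^\infty(\C^n)$. Take $e=(1_{\Omega_j}-1_\Omega)(u,\dbar u)$ and $e_*=0$.
\item $x=(-\vartheta v,v)$ with $v\in C_c^\infty(\Omega)$. Take $e=e_*=0$ for large $j$.
\item $x$ vanishes on $\Omega$. Take $e=0$ and $e_*=-1_{\Omega_j}x$.
\end{itemize}
In each case Lemma~\ref{proj} applies with $\eta\to0$.
\end{proof}

\begin{remark}\label{slit}
Theorem~\ref{main1} fails for general bounded pseudoconvex domains. Let $\B$ be the unit ball, $\Omega=\B\setminus\{z_n\in[0,1)\}$, and $\Omega_j=\B\setminus\{z_n\in[0,1)\cap j^{-1}\mathbb Z\}$. Then $d_H(\Omega,\Omega_j)\to0$. Complex hyperplanes are removable for $\dbar$ in $L^2$, so $\lambda_k^q(\Omega_j)=\lambda_k^q(\B)$, which tends to infinity with $k$. On the other hand, $\sup_k\lambda^q_k(\Omega)<\infty$. To see this, apply \eqref{weyl} to the normalizations of $1_{\{\ima z_n>0\}}\chi e^{i\tau z_n}d\bar z_1\wedge\dots\wedge d\bar z_q$ as $\tau\to\infty$, where $\chi$ is a cutoff at $(0,\dots,0,\frac12)$.
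\end{remark}

\section{Lower semi-continuity and property $(P)$}\label{sec:lower}

As in \cite[\S4]{FZ}, property $(P_q)$ serves to prevent concentration of mass. We use it in degree $q$ only.

\begin{lem}\label{P}
Let $X$ be a compact set with property $(P_q)$ and let $\Omega_j$ be bounded pseudoconvex domains. Suppose that $Q_{\Omega_j}(f_j)\le C$ and that $\|f_j\|_{\Omega_j\setminus U}\to0$ for every open $U\supset X$. Then $\|f_j\|\to0$.
\end{lem}

\begin{proof}
Given $M$, multiply $\varphi-1$ by a cutoff function. This gives $b\in C_c^\infty(\C^n)$ with $-1\le b\le0$ and $H_q(b)(f)\ge M|f|^2$ on an open set $U\supset X$. By (F2),
\[
e^{-1}M\|f_j\|^2_{U}\le C+C_M\|f_j\|^2_{\Omega_j\setminus U}.
\]
Hence $\limsup\|f_j\|^2\le eC/M$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $R_j=R_{\Omega_j}$ and $R=R_\Omega$. Let $g_j\to0$ weakly and put $f_j=R_jg_j$. Then $\|f_j\|^2+Q_{\Omega_j}(f_j)=\langle g_j,f_j\rangle$ is bounded. By Theorem~\ref{strong}, $\langle f_j,h\rangle=\langle g_j,R_jh\rangle\to0$ for every $h$. So (F1) and Rellich's theorem give $f_j\to0$ in $L^2_{\rm loc}(\Omega)$. If $U\supset\partial\Omega$ is open, then $\Omega_j\setminus U$ lies in the compact set $\Omega\setminus U$ for large $j$. Lemma~\ref{P} now yields $\|R_jg_j\|\to0$. The same argument with $\Omega_j=\Omega$ shows that $R$ is compact.

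If $\|R_j-R\|\not\to0$, then along a subsequence there are unit vectors $h_j$, converging weakly to some $h$, with $\|(R_j-R)h_j\|$ bounded away from zero. But
\[
(R_j-R)h_j=R_j(h_j-h)-R(h_j-h)+(R_j-R)h\to0 .\qedhere
\]
\end{proof}

\section{Quantitative estimates}\label{sec:quant}

In this section $\Omega$ is smooth, bounded, and pseudoconvex, and $N_q$ is compact. We show that convergence of the eigenvalues automatically takes place at a linear rate.

\begin{thm}\label{self}
Let $\Omega_j$ be arbitrary domains with $\delta_j=d_H(\Omega,\Omega_j)\to0$. Then $\lambda^q_k(\Omega_j)\le\lambda^q_k(\Omega)+O(\delta_j)$ for every $k$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\|R_{\Omega_j}-R_\Omega\|\to0$;
\item[(b)] $\lambda^q_k(\Omega_j)\to\lambda^q_k(\Omega)$ for every $k$;
\item[(c)] $\lambda^q_k(\Omega_j)=\lambda^q_k(\Omega)+O(\delta_j)$ for every $k$.
\end{enumerate}
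\end{thm}

The proof uses only the regularity of eigenforms on $\Omega$. The extension and the cutoff in the next lemma are those of \cite[\S5]{FZ}.

\begin{lem}\label{quasi}
Let $E$ be the orthogonal projection onto a finite sum of eigenspaces of $\Box_{q,\Omega}$. If $\delta=d_H(\Omega,\Omega')$ is small, then
\[
\|(R_{\Omega'}-R_\Omega)E\|\le C\delta^{1/2},\qquad\|E(R_{\Omega'}-R_\Omega)E\|\le C\delta,
\]
where $C$ depends only on $\Omega$ and $E$.
\end{lem}

\begin{proof}
First, each eigenspace $\mathcal V=\ker(I-\lambda N_q)$ consists of forms smooth on $\overline\Omega$. Indeed, by (F4), $I-\lambda N_q$ is Fredholm of index zero on $W^s$. Its range there lies in $W^s\cap\mathcal V^\perp$, which has codimension $\dim\mathcal V$. Hence $\dim(\mathcal V\cap W^s)\ge\dim\mathcal V$ for every $s$.

Let $g$ lie in the range of $E$, and let $x$ be $(g,0)$ or $(0,g)$, as in \eqref{resolvent}. Then $x=y+y_*$ with $y=(u,\dbar u)$ and $y_*=(-\dbarstar v,v)$, where $u,v$ are smooth on $\overline\Omega$. For an eigenform $g$ with eigenvalue $\lambda$, these are given in the two cases by
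\[
v=-\frac{\dbar g}{1+\lambda},\ \ u=g+\dbarstar v\qquad\text{and}\qquad u=\frac{\dbarstar g}{1+\lambda},\ \ v=g-\dbar u,
\]
and the general case follows by linearity.

Extend $u$ to $\hat u\in C_c^\infty(\C^n)$. Let $d=\dist(\cdot,\partial\Omega)$ and $\eta=\chi(d/\delta)$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,2]$, and $\chi=1$ on $[3,\infty)$. By \eqref{collar}, $\eta v$ has compact support in $\Omega'$. So Lemma~\ref{proj} applies with
\[
e=(1_{\Omega'}-1_\Omega)(\hat u,\dbar\hat u),\qquad e_*=(-\vartheta(\eta v),\eta v)-y_* .
\]
The form $\vartheta(\eta v)-\eta\vartheta v$ is $O(\delta^{-1})$ times the normal component of $v$. That component is $O(d)$ because $v\in\Dom(\dbarstar)$. Thus $e$ and $e_*$ are uniformly bounded and supported in $\{d\le3\delta\}$, a set of measure $O(\delta)$. Since $y$ and $y_*$ are bounded, Lemma~\ref{proj} and \eqref{resolvent} give
\[
\|(R_{\Omega'}-R_\Omega)g\|=O(\delta^{1/2}),\qquad\langle(R_{\Omega'}-R_\Omega)g,g\rangle=O(\delta).
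\]
As $E$ has finite rank, the lemma follows by polarization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{self}]
Write $R_j=R_{\Omega_j}$, $R=R_\Omega$, and $\mu_k=\mu_k(R)$. Fix $k$ and choose $m\ge k$ with $\mu_m>\mu_{m+1}$. Let $E$ project onto the span of the first $m$ eigenforms. Testing on the first $k$ of them and using Lemma~\ref{quasi}, we get $\mu_k(R_j)\ge\mu_k-C\delta_j$. This is the first assertion.

Each of (a) and (c) implies (b). Assume (b), and put $T_j=(I-E)R_j(I-E)$. By Lemma~\ref{quasi}, $\|R_j-(RE+T_j)\|\to0$. Therefore
\[
\mu_{m+1}(R_j)\ge\min\{\mu_m,\|T_j\|\}-o(1).
\]
The left side tends to $\mu_{m+1}<\mu_m$, so $\limsup\|T_j\|\le\mu_{m+1}$. It follows that $\limsup\|R_j-R\|\le2\mu_{m+1}$. Since $m$ can be arbitrarily large, (a) holds.

To prove (c), let $\gamma=(\mu_m-\mu_{m+1})/2$, and write $f_1=Ef$, $f_2=f-f_1$. By Lemma~\ref{quasi},
\begin{align*}
\langle R_jf,f\rangle&\le\langle Rf_1,f_1\rangle+C\delta_j\|f_1\|^2+2C\delta_j^{1/2}\|f_1\|\|f_2\|+\|T_j\|\|f_2\|^2\\
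&\le\langle Rf_1,f_1\rangle+(C+C^2/\gamma)\delta_j\|f_1\|^2+(\|T_j\|+\gamma)\|f_2\|^2 .
\end{align*}
For large $j$ we have $\|T_j\|+\gamma<\mu_m$. Hence $\mu_k(R_j)\le\mu_k+(C+C^2/\gamma)\delta_j$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Choose $\delta_0$ so that $\Omega$ contains a ball of radius $2\delta_0$. Every $\Omega'$ under consideration contains the concentric ball of radius $\delta_0$. Testing with forms supported there bounds $\lambda^q_k(\Omega')$ independently of $\Omega'$. If no $C_k$ existed, there would be pseudoconvex $\Omega_j$ with $|\lambda^q_k(\Omega_j)-\lambda^q_k(\Omega)|>j\,d_H(\Omega,\Omega_j)$, and then $d_H(\Omega,\Omega_j)\to0$. This contradicts Theorems~\ref{main2} and~\ref{self}.
\end{proof}

\section{Failure of lower semi-continuity}\label{sec:example}

We write points of $\C^n$ as
\[
Z=(z,z',z'',w)\in\C\times\C^{q-1}\times\C^{n-q-1}\times\C,\qquad z=x+iy.
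\]
When $n=2$, the variables $z'$ and $z''$ are absent. Fix a smooth convex function $\sigma$ on $\R$ that vanishes on $(-\infty,1]$, is positive on $(1,\infty)$, and has $\sigma(4)\ge3$. Let $\eps_0>0$ be small, depending on $n$ and $\sigma$.

\subsection{A family of domains}
Let $\alpha,\phi$ be smooth real functions on $\{|z|\le4\}$ with $C^2$-norms at most $\eps_0$. Suppose that
\begin{equation}\label{pde}
\Delta\alpha=F,\qquad\Delta\phi+2(\phi_x\alpha_y-\phi_y\alpha_x)+|\nabla\alpha|^2\phi=3G,
\end{equation}
where $0\le F\le G\le1$. Put
\[
\rho=\rea(we^{i\alpha(z)})+\phi(z)+|z''|^2,\qquad t=\ima(we^{i\alpha(z)}).
\]
For $0\le\eps\le\eps_0$, let $\sigma_\eps(\xi)=\sigma(\xi)+\eps\xi$ and
\[
\Omega(\alpha,\phi,\eps)=\{|Z|<2\mid r(Z):=\rho+\sigma_\eps(|Z|^2)<0\}.
\]
We use the frame of $(1,0)$-vector fields
\begin{gather*}
V_1=\partial_z-i\alpha_z\sum_{q<l<n}Z_l\partial_{Z_l}-2\big(i\alpha_zw+e^{-i\alpha}(\phi_z+i\alpha_z\phi)\big)\partial_w,\qquad V_n=\partial_w,\\
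V_l=\partial_{Z_l}\quad(1<l\le q),\qquad V_l=\partial_{Z_l}-2e^{-i\alpha}\bar Z_l\partial_w\quad(q<l<n).
\end{gather*}
It satisfies $V_1\rho=-i\alpha_z\rho$, $V_l\rho=0$ for $1<l<n$, and $V_n\rho=e^{i\alpha}/2$. Up to conjugation, the nonzero entries of the complex Hessian of $\rho$ are
\[
\rho_{z\bar z}=\phi_{z\bar z}-t\alpha_{z\bar z}-|\alpha_z|^2\rea(we^{i\alpha}),\qquad\rho_{z\bar w}=-\tfrac i2\alpha_ze^{-i\alpha},
\]
and $\rho_{Z_l\bar Z_l}=1$ for $q<l<n$. Substituting and using \eqref{pde}, we find that this Hessian takes the following value on $v=\sum v_lV_l$:
\begin{equation}\label{levi}
\tfrac14\big(3G-tF+|\nabla\alpha|^2\rho\big)|v_1|^2+\sum_{q<l<n}|v_l|^2+2\rea(\rho_{z\bar w}v_1\bar v_n).
\end{equation}
Note that $G\le3G-tF\le5G$ when $|Z|\le2$.

\begin{lem}\label{psc}
$\Omega(\alpha,\phi,\eps)$ is a smooth bounded pseudoconvex domain. It is strongly pseudoconvex everywhere if $\eps>0$, and at the boundary points with $|Z|>1$ if $\eps=0$.
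\end{lem}

\begin{proof}
On $\{|Z|\le2\}$, $r$ is $C^1$-close to the convex function $\rea w+|z''|^2+\sigma(|Z|^2)$. The latter is positive on $\{|Z|=2\}$ and has a negative minimum. So $\{r<0\}$ is connected and has smooth boundary.

At a boundary point, $|\rho|=\sigma_\eps\le4\sigma_\eps'$. A complex tangent vector $v$ satisfies $|v\rho|\le2\sigma_\eps'|v|$, and hence $|v_n|\le C\sigma_\eps'|v|$. So \eqref{levi} is at least $-C\eps_0\sigma_\eps'|v|^2$. The Hessian of $\sigma_\eps(|Z|^2)$ is at least $\sigma_\eps'|v|^2$. Thus the Levi form is at least $\frac12\sigma_\eps'|v|^2$.
\end{proof}

Now take $\eps=0$. In the unit ball $\B$ we have $r=\rho$. Associate with a $(0,q)$-form $f$ the $q$-vector
\[
f^\sharp={\sum}'f_J\,\partial_{Z_J}={\sum}'u_JV_J ,
\]
and let $I=(1,\dots,q)$. A smooth form supported in $\B$ lies in $\Dom(\dbarstar)$ exactly when $u_J=0$ on the boundary for every $J\ni n$.

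\begin{lem}\label{frame}
Let $\Omega=\Omega(\alpha,\phi,0)$, and let $f\in\Dom(Q_\Omega)$ be smooth on $\overline\Omega$ and supported in $\B$. Then $Q_\Omega(f)+\|f\|^2$ is comparable to
\[
{\sum_J}'\big(\|u_J\|^2+\|\nbar u_J\|^2\big)+\int_{\partial\Omega}\Big(G|u_I|^2+{\sum_{J\ne I}}'|u_J|^2\Big)dS,
\]
and $\|V_1u_I\|^2\le C(Q_\Omega(f)+\|f\|^2)$. The constants depend only on $n$.
\end{lem}

\begin{proof}
The change of frame and its inverse are bounded in $C^1$. By \eqref{levi}, the Levi form is diagonal in $V_1,\dots,V_{n-1}$. Its entries are $\ell_1=(3G-tF)/4$, $\ell_l=0$ for $1<l\le q$, and $\ell_l=1$ for $q<l<n$.

The boundary integrand $H_q(\rho)(f)$ in (F3) is the sum of the Levi forms of the contractions of $f^\sharp$ with a basis of $(q-1)$-covectors. This is a squared Hilbert--Schmidt norm. Passing to the basis dual to the $V_l$ therefore changes it by a bounded factor, and turns it into $\sum'_{J\not\ni n}(\sum_{l\in J}\ell_l)|u_J|^2$. This proves the first assertion.

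For the second, apply (F3) to the $(0,1)$-form $g$ with $g^\sharp=u_IV_1$. It lies in $\Dom(\dbarstar)$, its Levi term is $\ell_1|u_I|^2$, and $\dbarstar g=-V_1u_I+O(|u_I|)$.
\end{proof}

\subsection{The choice of $F$ and $G$}
Fix a large integer $\nu_0$. For $\nu\ge\nu_0$, put
\[
\varrho_\nu=\exp(-\nu^22^{10\nu}),\qquad M_\nu=2^{11\nu}.
\]
The \emph{holes of generation $\nu$} are the open discs of radius $\varrho_\nu$ centered at the centers of the dyadic squares of side $32^{-\nu}$ in $[-1,1]^2$. There are $4\cdot2^{10\nu}$ of them. Holes of different generations have different centers, but may overlap.

The \emph{blocks of generation $\nu$} are the dyadic squares of side $4^{-\nu}$ in $[-1,1]^2$. Each contains $2m$ centers of generation $\nu$, where $m=2^{6\nu-1}$. Label these $a_0,\dots,a_{m-1}$ (\emph{first type}) and $a'_0,\dots,a'_{m-1}$ (\emph{second type}), and give them the weights
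\[
\beta(a_l)=2^{-M_\nu-l},\qquad\beta(a'_l)=2^{-M_\nu-lm}.
\]
For $\nu\ge14$ we have $m^2\ge2M_{\nu+1}$. Consequently, for every integer $p$ with
\begin{equation}\label{range}
2M_\nu\le p+1<2M_{\nu+1},
\end{equation}
each block of generation $\nu$ contains centers $a,a'$ of that generation, of the first and second type respectively, with
\begin{equation}\label{product}
\beta(a)\beta(a')=2^{-p-1}.
\end{equation}

Let $\kappa$ be a smooth function of integral one that is positive on the unit disc and zero elsewhere. For a center $a$ of generation $\nu$, put $\kappa_a(z)=\varrho_\nu^{-2}\kappa((z-a)/\varrho_\nu)$. Define
\[
F=\sum_{a\text{ of first type}}\beta(a)\kappa_a,\qquad G=\sum_{\text{all }a}\beta(a)\kappa_a,
\]
and let $F_j,G_j$ be the sums over the generations $\nu\le j$.

Generation $\nu$ contributes at most $C_l2^{-M_\nu}\varrho_\nu^{-l-2}$ to the $C^l$-norms, and $\log(1/\varrho_\nu)=o(M_\nu)$. So the series converge in $C^\infty$. If $\nu_0$ is large, then
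\begin{equation}\label{tail}
\text{the generations $\ge\nu$ contribute at most $2^{-M_\nu/2}$ in $C^1$-norm.}
\end{equation}
Solve \eqref{pde} on $\{|z|<4\}$ with zero boundary values, first for $\alpha$ and then for $\phi$. This is possible because the second operator in \eqref{pde} is a small perturbation of $\Delta$ as a map from $C^{2,1/2}$ to $C^{1/2}$. Define $\alpha_j,\phi_j$ in the same way from $F_j,G_j$. By the Schauder estimates, all these functions are smooth and have $C^2$-norm at most $\eps_0$ when $\nu_0$ is large. Moreover, $\alpha_j\to\alpha$ and $\phi_j\to\phi$ in $C^\infty$. From now on, $\Omega=\Omega(\alpha,\phi,0)$.

\subsection{Discreteness of the spectrum on $\Omega$}
Put $s=\rho$ and $\zeta=e^{i\alpha/2}z''$. The coordinates $(z,z',\zeta,s,t)$ preserve volume, and $\Omega\cap\B=\{s<0\}\cap\B$. In these coordinates,
\[
\overline V_n=\tfrac12e^{-i\alpha}(\partial_s+i\partial_t),\qquad V_1=\partial_z-i\alpha_z\mathcal E+(i\phi_z-\alpha_z\phi)\partial_t,
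\]
where $\mathcal E=s\partial_s+t\partial_t+\frac12\sum(\zeta_l\partial_{\zeta_l}+\bar\zeta_l\partial_{\bar\zeta_l})$. Define real $1$-forms in the $z$-plane by
\[
A=\alpha_x\,dy-\alpha_y\,dx,\qquad B=\phi_x\,dy-\phi_y\,dx+\phi\,d\alpha .
\]
The equations \eqref{pde} say that
\begin{equation}\label{curv}
dA=F\,dx\wedge dy,\qquad dB+B\wedge A=3G\,dx\wedge dy.
\end{equation}

Let $\mathcal H$ be the $L^2$-space in the variables $(z',\zeta,s,t)$ with $s<0$, and denote its norm by $|\cdot|_{\mathcal H}$. We regard functions on $\{s<0\}$ as $\mathcal H$-valued functions of $z$, and introduce the connection
\[
D=d_z+A\,(\mathcal E+c_0)-B\,\partial_t,\qquad c_0=(n-q+1)/2 .
\]
Up to bounded terms of order zero, its two components are $V_1+\overline V_1$ and $i(V_1-\overline V_1)$.

Along a path $\gamma$ in the $z$-plane, solve
\begin{equation}\label{transport}
d\lambda=\lambda A,\qquad db=bA-B,
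\end{equation}
starting from $(1,0)$. We call the terminal value $(\lambda,b)$ the \emph{holonomy} of $\gamma$. Under concatenation, holonomies compose as the maps $t\mapsto\lambda t+b$. The operator
\[
U_\gamma v=\lambda^{c_0}\,v(z',\sqrt\lambda\,\zeta,\lambda s,\lambda t+b)
\]
is unitary on $\mathcal H$. By the chain rule, the derivative of $U_{\gamma|[0,\theta]}u(\gamma(\theta))$ in $\theta$ is $U_{\gamma|[0,\theta]}D_{\dot\gamma}u$. Hence
\begin{equation}\label{path}
\big|U_\gamma u(\gamma(1))-u(\gamma(0))\big|_{\mathcal H}\le\int_\gamma|Du|_{\mathcal H}.
\end{equation}
In particular, the gradient of the function $|u|_{\mathcal H}$ is bounded by $|Du|_{\mathcal H}$.

Let $\eta_\nu=32^{-\nu-1}/10$. A block of generation $\nu$ is \emph{good} if it meets no hole of radius greater than $\eta_\nu$, and \emph{bad} otherwise. We write $\tau$ for the Fourier variable dual to $t$. The following lemma is the heart of the construction.

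\begin{lem}\label{poincare}
Let $\nu$ be large, let $p$ satisfy \eqref{range}, and let $S$ be a good block of generation $\nu$. Let $u$ be smooth on $\{s\le0\}$, Schwartz in $t$, and compactly supported in the other variables. If its Fourier transform in $t$ is supported in $2^{p-1}\le|\tau|\le2^{p+1}$, then
\[
\int_S|u|_{\mathcal H}^2\le C\,2^{-\nu}\int_S|Du|_{\mathcal H}^2 .
\]
\end{lem}

\begin{proof}
Write $\eta=\eta_\nu$ and $L=4^{-\nu}$. Choose $a,a'\in S$ as in \eqref{product}. Let $Y,Y'\subset S$ be the annuli with radii $\eta$ and $2\eta$ about $a$ and $a'$. For $z\in S$ and $\xi\in Y$, let $\gamma$ be the loop that runs straight from $z$ to $\xi$, goes once counterclockwise around the circle centered at $a$, and returns straight to $z$. Define $\gamma'$ likewise from $\xi'\in Y'$. Let $\Delta,\Delta'$ be the discs bounded by the two circles, and let $(\lambda,b)$, $(\lambda',b')$ be the holonomies of $\gamma,\gamma'$. Below, $o(1)$ refers to $\nu\to\infty$ and is uniform in all choices.

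\emph{The holonomies.} Distinct centers of generations at most $\nu+1$ are at least $5\eta$ apart. Since $S$ is good, $\Delta$ contains the hole at $a$ and meets no other hole of these generations. The same holds for $\Delta'$ and $a'$. By \eqref{tail} and \eqref{range}, later generations contribute at most $4^{-p}$ to $F$ and $G$. Note that $\beta(a),\beta(a')\ge2^{-p-1}$. By \eqref{curv} and Stokes' theorem,
\[
\lambda=\exp\int_\Delta F=1+\beta(a)(1+o(1)),\qquad\lambda'=1+O(4^{-p}),\qquad b=O(1).
\]

To find $b'$, recall that $F=O(4^{-p})$ on $\Delta'$. So we can write $A=d\psi+A'$ there, with $A'=O(4^{-p})$, $\psi(\xi')=0$, and $\psi=o(1)$. A solution $b_1$ of the second equation in \eqref{transport} satisfies $d(e^{-\psi}b_1)=e^{-\psi}(b_1A'-B)$. Also, by \eqref{curv},
\[
d(e^{-\psi}B)=\big(3e^{-\psi}G+O(4^{-p})\big)\,dx\wedge dy.
\]
Hence the circle $\partial\Delta'$ has holonomy $(\lambda',b_1)$ with
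\[
b_1=-\int_{\partial\Delta'}e^{-\psi}B+O(4^{-p})=-3\beta(a')(1+o(1)).
\]
The segment $[z,\xi']$ has holonomy $(\lambda_0,b_0)=(1+o(1),o(1))$. Conjugating by it gives
\[
b'=\lambda_0^{-1}\big(b_1+(\lambda'-1)b_0\big)=-3\beta(a')(1+o(1)).
\]

\emph{The commutator.} The two compositions of $t\mapsto\lambda t+b$ and $t\mapsto\lambda't+b'$ differ by the constant $h=(\lambda-1)b'-(\lambda'-1)b$. By the above and \eqref{product}, $2^{-p}\le|h|\le2^{-p+1}$. On the Fourier support of $v=u(z)$, we thus have $\frac12\le|h\tau|\le4$, and so $|e^{ih\tau}-1|\ge\frac13$. By Plancherel's theorem and unitarity,
\begin{align*}
\tfrac13|v|_{\mathcal H}&\le|v(\cdot,t+h)-v|_{\mathcal H}=|U_\gamma U_{\gamma'}v-U_{\gamma'}U_\gamma v|_{\mathcal H}\\
&\le2|U_\gamma v-v|_{\mathcal H}+2|U_{\gamma'}v-v|_{\mathcal H}.
\end{align*}
With $g=|Du|_{\mathcal H}$, inequality \eqref{path} gives $|u(z)|_{\mathcal H}\le6\int_\gamma g+6\int_{\gamma'}g$.

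\emph{Averaging.} Square this inequality, average over $\xi\in Y$ and $\xi'\in Y'$, and integrate over $z\in S$. By the Cauchy--Schwarz inequality, the circles contribute at most $CL^2\int_Sg^2$. The segments from $z$ to $\xi$ contribute at most
\[
CL^2\int_0^1\frac1{|Y|}\int_S\int_Yg^2(\theta z+(1-\theta)\xi)\,d\xi\,dz\,d\theta .
\]
Changing variables either in $z$ or in $\xi$, we bound this by
\[
CL^2\int_0^1\min\Big\{\frac1{\theta^2},\frac{L^2}{\eta^2(1-\theta)^2}\Big\}d\theta\int_Sg^2\le\frac{CL^3}{\eta}\int_Sg^2 .
\]
The same bound holds for $\xi'$. Since $L^3/\eta=320\cdot2^{-\nu}$, the lemma follows.
\end{proof}

\begin{prop}\label{compact}
The operator $N_q$ on $\Omega$ is compact.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of forms $f$ as in Lemma~\ref{frame} with $Q_\Omega(f)+\|f\|^2\le1$. All estimates in Steps 1--3 are uniform over $\mathcal U$. We write $u^{>T}$ and $u^{\le T}$ for the parts of $u$ with $|\tau|>T$ and $|\tau|\le T$, where $T\ge1$.

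\emph{Step 1: the Levi term.} For a smooth function $v$ on $(-\infty,0]$ with bounded support,
\begin{equation}\label{ode}
\int_{-\infty}^0\big(|v'|^2+\tau^2|v|^2\big)\,ds=\int_{-\infty}^0|v'-\tau v|^2\,ds+\tau|v(0)|^2 .
\end{equation}
Apply this to the Fourier transform of $u_J$ in $t$. The formula for $\overline V_n$ and Lemma~\ref{frame} give
\begin{equation}\label{easy}
\|u_J^{>T}\|^2\le C/T\quad(J\ne I),\qquad\int_\C G\,|u_I^{>T}|_{\mathcal H}^2\le C/T.
\end{equation}

\emph{Step 2: $\|u_I^{>T}\|\to0$ as $T\to\infty$.} Write $u=u_I$. By Lemma~\ref{frame}, $\|u\|+\|Du\|\le C$. Choose a smooth real function $\psi$, supported in $\frac12\le|\tau|\le2$, with $\sum_{p\in\mathbb Z}\psi(2^{-p}\tau)^2=1$ for $\tau\ne0$. Let $u_p$ be obtained from $u$ by the Fourier multiplier $\psi(2^{-p}\tau)$. The only term of $D$ that does not commute with this multiplier is $A\,t\partial_t$. The commutator is $A$ times the multiplier $-2^{-p}\tau\psi'(2^{-p}\tau)$, and the squares of these multipliers have a bounded sum. Hence
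\begin{equation}\label{LP}
\sum_p\big(\|u_p\|^2+\|Du_p\|^2\big)\le C.
\end{equation}

For large $p$, define $\nu=\nu(p)$ by \eqref{range}. A hole of generation $\nu'$ has radius greater than $\eta_\nu$ only if $2^{10\nu'}\le C\nu$, so there are at most $C\nu$ such holes. A point of a bad block at which $G=0$ lies within $2\cdot4^{-\nu}$ of the boundary circle of one of them. These points therefore form a set of area $O(\nu4^{-\nu})$.

Given $\eps>0$, choose $\gamma>0$ such that $\{0<G<\gamma\}$ has area less than $\eps^2$. Let $X_p$ be the part of the bad blocks of generation $\nu(p)$ where $G<\gamma$. For large $p$ its area is less than $2\eps^2$. H\"older's inequality and the embedding $W^1(\R^2)\subset L^4(\R^2)$, applied to $|u_p|_{\mathcal H}$, give
\[
\int_{X_p}|u_p|_{\mathcal H}^2\le C\eps\big(\|u_p\|^2+\|Du_p\|^2\big).
\]
We use Lemma~\ref{poincare} on the good blocks and \eqref{easy} on $\{G\ge\gamma\}$. Summing by means of \eqref{LP}, we obtain for large $p_0$
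\[
\|u^{>2^{p_0}}\|^2\le\sum_{p\ge p_0}\|u_p\|^2\le C\big(2^{-\nu(p_0)}+\eps+\gamma^{-1}2^{-p_0}\big).
\]
Letting $p_0\to\infty$ and then $\eps\to0$ completes this step.

\emph{Step 3: no concentration at the boundary.} Since $\|\overline V_nu_J\|\le C$, we have $\|\partial_su_J^{\le T}\|\le CT$. The one-dimensional Sobolev inequality then gives $\|u_J^{\le T}\|^2_{\{-\delta<s<0\}}\le C\delta T^2$. Together with Steps 1 and 2, this shows that
\begin{equation}\label{noconc}
\lim_{\delta\to0}\ \sup_{f\in\mathcal U}\|f\|_{\{-\delta<s<0\}}=0 .
\end{equation}

\emph{Step 4.} Let $f_i$ tend weakly to $0$ with $Q_\Omega(f_i)$ bounded. We must show that $\|f_i\|\to0$. By (F3) we may assume that $f_i$ is smooth on $\overline\Omega$. If $\chi\in C_c^\infty(\B)$, then $\|\chi f_i\|\to0$ by \eqref{noconc}, (F1), and Rellich's theorem. If $\chi\in C_c^\infty(\C^n\setminus\overline\B)$, the same holds by Lemma~\ref{psc} and (F1). The sphere $\partial\B$ has property $(P_q)$, as the functions $\frac12+M(|Z|^2-1)$ show. Lemma~\ref{P}, with $X=\partial\B$ and $\Omega_j=\Omega$, now gives $\|f_i\|\to0$.
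\end{proof}

\subsection{The approximating domains}
With only finitely many holes, the commutators no longer control all frequencies.

\begin{prop}\label{low}
There is a constant $\Lambda_0$ such that $\lambda^q_k(\Omega(\alpha_j,\phi_j,0))\le\Lambda_0$ for all $j$ and $k$.
\end{prop}

\begin{proof}
Fix $j$. In this proof, $s,t,V_l$ are built from $\alpha_j,\phi_j$. The constants $c,C>0$ do not depend on $j$.

\emph{Step 1: avoiding the holes.} For a center $a$ of generation $\nu$, let $\chi_a$ equal $1$ for $|z-a|\le2\varrho_\nu$, vanish for $|z-a|\ge\sqrt{\varrho_\nu}$, and be affine in $\log|z-a|$ in between. Its Dirichlet integral is $O(\nu^{-2}2^{-10\nu})$, so these integrals have a finite sum over all holes. The total area of the supports is small when $\nu_0$ is large. Multiply a fixed bump function on $\{|z|<\frac12\}$ by $1-\max\chi_a$, the maximum being over the generations $\nu\le j$, and mollify. We obtain $v\in C_c^\infty(\{|z|<\frac12\})$ with
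\[
\|v\|\ge c,\qquad\|v\|_{W^1}\le C,\qquad F_j=G_j=0\ \text{ near }\supp v .
\]

\emph{Step 2: local holomorphic functions.} Cover $\supp v$ by finitely many discs $O_l$ on which $F_j=G_j=0$. On $O_l$ choose a holomorphic $h_l$ with $\ima h_l=\alpha_j$. By \eqref{pde} and the Cauchy--Riemann equations, $e^{\rea h_l}\phi_j$ is harmonic. Write it as $\rea g_l$ with $g_l$ holomorphic. The holomorphic function $W_l=e^{h_l}w+g_l$ satisfies
\[
\rea W_l=e^{\rea h_l}(s-|z''|^2),\qquad\ima W_l=e^{\rea h_l}t+\ima g_l .
\]
Over $O_l\cap O_m$ we therefore have $h_l=h_m+\log\lambda_{lm}$ and $W_l=\lambda_{lm}W_m+ib_{lm}$, with constants $\lambda_{lm}>0$ and $b_{lm}\in\R$. Let $d=n-q$. For $\omega>0$, put
\[
P_l^\omega=\omega^{d/2}\exp\big(\tfrac d2h_l+\omega W_l\big),\qquad\text{so that}\qquad P_l^\omega=e^{i\omega b_{lm}}P_m^{\omega\lambda_{lm}} .
\]
The integral of $|P_l^\omega|^2$ over $s<0$ and $z''\in\C^{d-1}$ is a constant $c_d>0$. As $\omega\to\infty$, this mass concentrates on $\Sigma=\{s=0,\ z''=0\}$, which we equip with Lebesgue measure in $(z,z',t)$. Let $\Phi$ be continuous with compact support over $O_l$. For any finite sum over distinct numbers $\lambda>0$,
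\begin{equation}\label{limit}
\lim_{\tau\to\infty}\int_{\{s<0\}}\Phi\,\Big|\sum_\lambda \gamma_\lambda P_l^{\lambda\tau}\Big|^2=c_d\sum_\lambda|\gamma_\lambda|^2\int_\Sigma\Phi .
\end{equation}
Indeed, after $s$ and $z''$ are rescaled, the cross terms tend to zero by the Riemann--Lebesgue lemma in $t$.

\emph{Step 3: patching.} Let $\eps>0$. The $\lambda_{lm}$ generate a finitely generated abelian subgroup of $(0,\infty)$. A large box $\mathcal F$ in this group satisfies $\#(\lambda_{lm}\mathcal F\,\triangle\,\mathcal F)\le\eps\,\#\mathcal F$ for all $l,m$. By Dirichlet's theorem on simultaneous approximation, there is a sequence $\tau\to\infty$ along which $e^{i\lambda\tau b_{lm}}\to1$ for all $\lambda\in\mathcal F$ and all $l,m$. Limits below are taken along this sequence.

Put $P_l=(\#\mathcal F)^{-1/2}\sum_{\lambda\in\mathcal F}P_l^{\lambda\tau}$. For $\Phi\ge0$ with compact support over $O_l\cap O_m$, formula \eqref{limit} gives
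\[
\limsup\int_{\{s<0\}}\Phi\,|P_l-P_m|^2\le c_d\,\eps\int_\Sigma\Phi .
\]
Choose nonnegative $\psi_l\in C_c^\infty(O_l)$ with sum one near $\supp v$, and let $P=\sum\psi_lP_l$. Over $O_m\cap\supp v$,
\[
P-P_m=\sum_l\psi_l\,(P_l-P_m),\qquad\nbar P=\sum_l(\nbar\psi_l)(P_l-P_m).
\]
The $\psi_l$ do not depend on $\eps$. Taking $\eps$ small, depending on $j$, we conclude that
\[
\liminf\int_{\{s<0\}}\Phi|P|^2\ge\frac{c_d}2\int_\Sigma\Phi,\qquad
\limsup\int_{\{s<0\}}\Phi\big(|P|^2+|\nbar P|^2\big)\le2c_d\int_\Sigma\Phi
\]
for every continuous $\Phi\ge0$ with compact support over $\supp v$.

Fix a cutoff $\chi(z',z'',w)$ that is supported in the ball of radius $\frac12$ and equals $1$ on the ball of radius $\frac14$. Let $u=\chi vP$. Taking $\Phi=|\chi v|^2$ and $\Phi=|\nbar(\chi v)|^2$, we get $\|u\|\ge c$ and $\|u\|+\|\nbar u\|\le C$ for large $\tau$. Also, $u$ tends weakly to $0$, because it concentrates on $\Sigma$.

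The form $f$ with $f^\sharp=u\,V_1\wedge\dots\wedge V_q$ is supported in $\B$ and lies in $\Dom(\dbarstar)$. Since $G_j=0$ on its support, Lemma~\ref{frame} gives $Q(f)\le C\|f\|^2$. The proposition follows from \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Statement (1) is Proposition~\ref{compact}. By Proposition~\ref{low} and Theorem~\ref{main1}, we can choose $0<\eps_j<\min\{\eps_0,1/j\}$ so that $\Omega_j=\Omega(\alpha_j,\phi_j,\eps_j)$ satisfies $\lambda^q_j(\Omega_j)\le\Lambda_0+1$. These domains are strongly pseudoconvex by Lemma~\ref{psc}. Their defining functions converge in $C^\infty$ to that of $\Omega$, and so $d_H(\Omega,\Omega_j)\to0$. Since $\lambda^q_k\le\lambda^q_j$ for $k\le j$, statement (2) holds with $\Lambda=\Lambda_0+1$. Finally, by Theorem~\ref{main2}, $\partial\Omega$ cannot satisfy property $(P_q)$.
\end{proof}

\begin{remark}
Theorems~\ref{main2} and~\ref{main4} place norm resolvent stability under pseudoconvex perturbations between property $(P_q)$ and compactness of $N_q$. (Stability implies compactness, by exhaustion with strongly pseudoconvex domains.) They show that it is strictly stronger than compactness. We do not know whether it is equivalent to property $(P_q)$.
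\end{remark}

\end{document}
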